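# Mode selection and post-buckling in growing annular hyperelastic plates of arbitrary radius ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

A growing annular plate held along one edge can buckle into an axisymmetric shape or into circumferential wrinkles. Earlier studies compared these modes numerically or by approximation. We decide between them rigorously, for every radius ratio, in the thin-plate limit of three-dimensional incompressible neo-Hookean elasticity. With the outer edge clamped there is exactly one transition ratio, and it lies between 2 and 3. The critical mode is asymmetric below this ratio and axisymmetric above it. With the inner edge clamped the critical mode always has at least two waves, and the critical growth is always strictly larger. Both bifurcations are supercritical, and we obtain the initial post-buckling amplitude.

## 1 Introduction

Soft sheets that grow against a constraint develop compressive stress, which they release by bending. This process is usually modelled by splitting the deformation gradient into growth and elastic parts (Rodriguez et al., 1994). The annulus is a basic example, relevant to leaves, wounds and swelling gels. Mora and Boudaoud (2006) measured and computed the wavenumber of a gel ring attached to a stiff disc. Groh (2022) studied a growing annulus by finite element continuation.

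Mehta et al. (2022) applied a finite strain plate theory to two constraints: inner edge free and outer edge clamped (IFOC), and the reverse (ICOF). Their computations cover the radius ratios 1.1, 1.5 and 2. They found that asymmetric modes are preferred in most of these cases, and that IFOC plates buckle before ICOF plates. They left the post-bifurcation problem open.

The IFOC stress field also occurs in a classical annulus compressed on its outer rim. For that problem Majumdar (1968) treated the wavenumbers 0 and 1 exactly and higher wavenumbers approximately. His results indicate axisymmetric buckling for small holes and waves for large holes. Coman and Bassom (2009) derived asymptotic approximations for small holes. Rigorous results for annuli supported on both edges are given by Buoso and Parini (2021) and Buoso and Molinarolo (2025). We know of no proof that the clamped–free annulus has only one symmetry transition, or that the two constraints are ordered at every radius ratio.

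Friesecke et al. (2006) derived Föppl–von Kármán theory from three-dimensional elasticity. Lewicka et al. (2011) included growth, and Li (2024) treated incompressible growing plates on simply connected domains. We adapt their approach to a clamped annulus.

Let the plate have radii $A<B$ and thickness $2h$, and put $\beta=B/A$. We prove the following.

1. The critical growth factor is $\lambda_{cr}=1+g_c(h/B)^2+o(h^2)$, and the bifurcation is supercritical (Theorem 1).
2. For IFOC there is a number $\beta_*\in(2,3)$ such that buckling is asymmetric for all $\beta<\beta_*$ and axisymmetric for all $\beta>\beta_*$ (Theorem 2).
3. For ICOF every critical wavenumber is at least 2, and $g_c^{\rm IFOC}<g_c^{\rm ICOF}$ for all $\beta>1$ (Theorem 3).

The preference for asymmetric modes therefore holds at all the ratios studied by Mehta et al., but reverses for wider IFOC plates. The main step is to compare the slopes of the neutral curves wherever they meet. All results concern $h\to0$ at fixed $\beta$.

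### 1.1 Organisation of this manuscript

Section 2 derives the plate energy. Section 3 treats the flat state and its loss of minimality. Section 4 separates the Fourier modes, and Section 5 compares them. Section 6 concludes, and the Appendix proves the explicit eigenvalue bounds.

### 1.2 Notation

Lengths are scaled so that $B=1$. We write $b=\beta^2$, $d=b-1$, $L=\ln\beta$ and $a_+=\max(a,0)$. Vectors and tensors are bold, and $\mathbf e(\mathbf u)=\operatorname{sym}\nabla\mathbf u$.

For a function $f$ on $[0,L]$, we write $\int$ for integration over this interval, $f_0=f(0)$, $f_0'=f'(0)$, and
$$\langle c_1,c_2,c_3\rangle=c_1f_0'^2+c_2f_0f_0'+c_3f_0^2 .$$
This form is nonnegative when $c_1>0$ and $c_2^2\le4c_1c_3$.

## 2 Governing equations from a variational principle

The plate occupies $\Omega\times(-h,h)$, where $\Omega=\{1/\beta<R<1\}$. The clamped circle $\Gamma$ has radius $R_c$ and the free circle has radius $R_f$. The growth tensor is
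$$\mathbf G=\operatorname{diag}(\lambda,\lambda,1),\qquad \lambda=1+gh^2,\quad g\ge0 .$$
A deformation $\mathbf x\in H^1$ is admissible if $\mathbf x=\mathbf X$ on $\Gamma\times(-h,h)$ and $\mathbf A=\nabla\mathbf x\,\mathbf G^{-1}$ satisfies $\det\mathbf A=1$. Its energy is
$$\psi_h(\mathbf x)=\lambda^2C_0\int_{\Omega\times(-h,h)}\big(|\mathbf A|^2-3\big)\,dV .$$
We call $\mathbf x_h$ a *minimising family* if $\psi_h(\mathbf x_h)\le\inf\psi_h+o(h^5)$. Its scaled deflection is $w_h=(2h^2)^{-1}\int_{-h}^h x_{h,3}\,dZ$.

### 2.1 Two-dimensional plate model

Put $q(\mathbf E)=|\mathbf E|^2+(\operatorname{tr}\mathbf E)^2$. For $\mathbf u\in H^1(\Omega;\mathbb R^2)$ and $w\in H^2(\Omega)$, with $\mathbf u$, $w$ and $\nabla w$ zero on $\Gamma$, define
$$I_g(\mathbf u,w)=\int_\Omega q(\mathbf E)+\tfrac13q(\nabla^2w),\qquad \mathbf E=\mathbf e(\mathbf u)+\tfrac12\nabla w\otimes\nabla w-g\mathbf I .$$

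**Proposition 1.** *As $h\to0$, $\inf\psi_h/(4C_0h^5)\to\min I_g$. For a minimising family, every sequence $h\to0$ has a subsequence along which $w_h$ converges in $H^1$ to the deflection of a minimiser of $I_g$.*

*Proof.* Let $a_i$ be the principal stretches of $\mathbf A$. Incompressibility gives
$$|\mathbf A|^2-3=\sum_i(a_i^2-1-2\ln a_i)\ge\operatorname{dist}^2(\mathbf A,SO(3)).$$
If $\det(\mathbf I+\mathbf H)=1$ and $\mathbf H$ is small, then
$$\operatorname{tr}\mathbf H=O(|\mathbf H|^2),\qquad|\mathbf I+\mathbf H|^2-3=2|\operatorname{sym}\mathbf H|^2+O(|\mathbf H|^3).\tag{2.1}$$

*Lower bound.* We use the compactness theorem of Friesecke et al. (2006), in the clamped form given by Mora and Scardia (2012, Section 4, Step 1). Set $z=Z/h$. Suppose that clamped deformations satisfy $\|\operatorname{dist}(\nabla\mathbf x_h,SO(3))\|\le Ch^2$ in $L^2(\Omega\times(-1,1))$. Then, along a subsequence, there are an admissible pair $(\mathbf u,w)$ and rotation fields $\mathbf R_h$ such that

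- $w_h\to w$ in $H^1$;
- $h^{-2}(\mathbf R_h^T\nabla\mathbf x_h-\mathbf I)$ converges weakly in $L^2$;
- the symmetric in-plane part of this limit is $\mathbf e(\mathbf u)+\frac12\nabla w\otimes\nabla w-z\nabla^2w$.

The hypothesis holds whenever $\psi_h\le Ch^5$, since $\mathbf G=\mathbf I+O(h^2)$. Write $\mathbf A=\mathbf R_h(\mathbf I+h^2\mathbf H_h)$. The symmetric in-plane part $\mathbf E_h$ of $\mathbf H_h$ converges weakly to $\mathbf E-z\nabla^2w$.

On the set where $|\mathbf H_h|\le h^{-1/2}$, (2.1) gives $h^{-4}(|\mathbf A|^2-3)\ge2q(\mathbf E_h)-Ch^{1/2}$. The measure of the complement tends to zero. Weak lower semicontinuity and integration in $z$ give $\liminf\psi_h/(4C_0h^5)\ge I_g(\mathbf u,w)$.

*Upper bound.* By density, it suffices to take $\mathbf u=g(R-R_c^2/R)\mathbf e_R+\mathbf v$, with $\mathbf v$ and $w$ smooth and zero near $\Gamma$. Consider the surface
$$\mathbf Y=\sqrt{R_c^2+\lambda^2(R^2-R_c^2)}\;\mathbf e_R+h^2\mathbf v+hw\,\mathbf e_Z ,$$
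with unit normal $\mathbf n$. Its parallel surface at distance $\eta$ has area factor $J(1+c_1\eta+c_2\eta^2)$. Here $J=1+O(h^2)$, $c_1=O(h)$ and $c_2=O(h^2)$ in $C^1$.

Following the idea of Conti and Dolzmann (2009), we enforce incompressibility through the thickness coordinate:
$$\mathbf x=\mathbf Y+\eta\mathbf n,\qquad \eta+\tfrac12c_1\eta^2+\tfrac13c_2\eta^3=\lambda^2Z/J .$$
For small $h$ this defines $\eta=Z+O(h^3)$, with $\partial_Z\eta=1+O(h^2)$ and in-plane gradient $O(h^3)$. By construction $\det\nabla\mathbf x=\lambda^2$. Near $\Gamma$ we have $J=\lambda^2$ and $\eta=Z$, so the clamping is exact.

The in-plane block of $\mathbf A^T\mathbf A$ is $\mathbf I+2h^2(\mathbf E-z\nabla^2w)+O(h^3)$. Its transverse shear entries are $O(h^3)$, and its last entry is fixed by the determinant. Hence (2.1) gives $\psi_h/(4C_0h^5)\to I_g(\mathbf u,w)$. The two bounds together prove the proposition. ∎

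## 3 Growth-induced deformation of the annulus

### 3.1 Pre-buckling solution

The flat state is $\mathbf u=g\mathbf u^0$, where
$$\mathbf u^0=\Big[\Big(1-\frac S3\Big)R-\frac{SR_f^2}{R}\Big]\mathbf e_R,\qquad S=\frac{3}{1+3R_f^2/R_c^2}.$$
This displacement vanishes on $\Gamma$. With $\mathbf E^0=\mathbf e(\mathbf u^0)-\mathbf I$, the stress $\boldsymbol\Sigma=\mathbf E^0+(\operatorname{tr}\mathbf E^0)\mathbf I$ has components
$$\Sigma_{RR}=-S(1-R_f^2/R^2),\qquad\Sigma_{\Theta\Theta}=-S(1+R_f^2/R^2).$$
It is divergence free and has no traction at $R_f$. Thus $\int_\Omega\boldsymbol\Sigma:\mathbf e(\mathbf v)=0$ for every $\mathbf v$ vanishing on $\Gamma$. Expanding about the flat state gives the exact identity
$$\min_{\mathbf u}I_g(\mathbf u,w)-I_g(g\mathbf u^0,0)=\mathcal D(w)-g\mathcal W(w)+\mathcal N(w),\tag{3.1}$$
where
$$\mathcal D=\tfrac13\int_\Omega q(\nabla^2w),\qquad\mathcal W=-\int_\Omega\boldsymbol\Sigma\nabla w\cdot\nabla w,\qquad\mathcal N=\min_{\mathbf v}\int_\Omega q\big(\mathbf e(\mathbf v)+\tfrac12\nabla w\otimes\nabla w\big).$$

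The form $\mathcal D$ is coercive, $\mathcal W$ is weakly continuous, and $\mathcal N$ is a bounded nonnegative quartic form. The hoop stress is compressive, so $\mathcal W$ takes positive values. Hence
$$1/g_c=\max\{\mathcal W(w):\mathcal D(w)=1\}$$
is positive and is attained on a compact set $\mathcal K$ of *critical modes*.

If $\mathcal N(w)=0$, then $\nabla w\otimes\nabla w=-2\mathbf e(\mathbf v)$ for some admissible $\mathbf v$, and so $\mathcal W(w)=0$. In particular $\mathcal N_*=\min_{\mathcal K}\mathcal N>0$.

### 3.2 Onset of buckling and post-buckling solution

**Theorem 1.** *For every minimising family, $w_h\to0$ in $H^1$ if $g\le g_c$, and $\liminf\|w_h\|_{H^1}>0$ if $g>g_c$. In this sense $\lambda_{cr}=1+g_ch^2+o(h^2)$.*

*Moreover, as $g\downarrow g_c$, the minimisers of (3.1) satisfy, along subsequences,*
$$w_g=\sqrt{\frac{g-g_c}{2g_c\mathcal N_*}}\;\big(w_*+o(1)\big)\quad\text{in }H^2,\qquad w_*\in\mathcal K,\quad\mathcal N(w_*)=\mathcal N_* .$$

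*Proof.* For $g\le g_c$, (3.1) is positive unless $w=0$. For $g>g_c$, it is negative on small multiples of a critical mode. Proposition 1 gives the first assertion.

Write $w_g=a\hat w$ with $a>0$ and $\mathcal D(\hat w)=1$. Minimising in $a$ gives $a^2=(g\mathcal W(\hat w)-1)/(2\mathcal N(\hat w))$. Comparison with the best critical mode gives
$$\frac{(g\mathcal W(\hat w)-1)^2}{\mathcal N(\hat w)}\ge\frac{(g/g_c-1)^2}{\mathcal N_*}.$$
Since $1/g<\mathcal W(\hat w)\le1/g_c$, any weak limit of $\hat w$ lies in $\mathcal K$, and the convergence is strong. The inequality then forces $\mathcal N(\hat w)\to\mathcal N_*$ and $(g\mathcal W(\hat w)-1)/(g/g_c-1)\to1$. ∎

## 4 Linear bifurcation analysis

### 4.1 Circumferential modes

Let $\xi=|\ln(R/R_f)|\in[0,L]$ and $\rho=e^{2\varepsilon\xi}$, with $\varepsilon=1$ for IFOC and $\varepsilon=-1$ for ICOF. The forms $\mathcal D$ and $\mathcal W$ do not couple different wavenumbers. We substitute
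$$w=Rf(\xi)\cos m\Theta,\qquad f(L)=f'(L)=0,\qquad n=m^2-1 .$$
Up to a common factor, $\mathcal D=\frac23D_m$ and $\mathcal W=SR_f^2W_m$, where
$$D_m=\int\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2+m^2f'^2,\qquad\kappa_1=f''+\varepsilon f',\quad\kappa_2=\varepsilon f'-nf,\tag{4.1}$$
$$W_m=\int(\rho-1)(f+\varepsilon f')^2+m^2(\rho+1)f^2=\int(\rho-1)f'^2+n(\rho+1)f^2 .\tag{4.2}$$
Integration by parts gives
$$D_m=K_m+\big\langle-\tfrac32\varepsilon,\ n,\ \tfrac32\varepsilon n\big\rangle,\qquad K_m=\int f''^2+(2n+4)f'^2+n^2f^2 .\tag{4.3}$$

Let $T_m(b)$ be the minimum of $D_m/W_m$ over $W_m>0$, with $T_m=\infty$ if $W_m$ is never positive. Then
$$g_c^{\rm IFOC}=\tfrac29(b+3)\min_mT_m,\qquad g_c^{\rm ICOF}=\tfrac29(3b+1)\min_mT_m .\tag{4.4}$$
Extending $f$ by zero shows that each $T_m$ is nonincreasing in $b$.

### 4.2 Lower bounds for the bending energy

Minimising (4.1) over $\kappa_1$ gives
$$D_m\ge\int\tfrac34(\varepsilon f'-nf)^2+m^2f'^2 .\tag{4.5}$$
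For IFOC this implies $T_m\ge3n/(4(b+1))$, so $T_m\to\infty$ locally uniformly in $b$.

For constants $a$ and $c$, expanding $\int(f''+af'+cf)^2\ge0$ gives
$$\int f''^2+(a^2-2c)f'^2+c^2f^2\ge\langle a,2c,ac\rangle .\tag{4.6}$$

Now let $c=\coth(L-\xi)$, so that $c'=c^2-1$. Then
$$\big(f''+4cf'+(6c^2-3)f\big)^2=f''^2+10f'^2+9f^2+\big[4cf'^2+(12c^2-6)ff'+12c^3f^2\big]' .$$
We integrate this for $f$ vanishing near $L$ and use density. The result is
$$K_2\ge\langle4\zeta,\ 12\zeta^2-6,\ 12\zeta^3\rangle,\qquad\zeta=\coth L=\frac{b+1}{b-1}.\tag{4.7}$$
By zero extension, $\zeta$ may also be evaluated at any larger value of $b$.

### 4.3 Dependence on the radius ratio

Take $\varepsilon=1$. After rescaling to a fixed interval, the forms depend analytically on $L$. By Rellich's theorem (Kato, 1976, Chapter VII), an isolated eigenvalue of finite multiplicity continues as finitely many analytic branches with analytic eigenfunctions. Locally, $T_m$ is the minimum of these branches. On any one branch $T(L)$, define the *slope* $s_m=-d\ln T/dL$.

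Let $Q=D_m-TW_m$, and let $\ell$ be its density, formed from (4.1) and the last expression in (4.2). An eigenfunction $f$ satisfies $2\kappa_1+\kappa_2=0$ at $\xi=0$. Also $\ell(L)=f''(L)^2$, and
$$Q(f,\tilde f)=f''(L)\tilde f'(L)\qquad\text{whenever }\tilde f(L)=0 .\tag{4.8}$$

The function $\tilde f=\partial_Lf$ has $\tilde f(L)=0$ and $\tilde f'(L)=-f''(L)$. Differentiating $Q(f)=0$ in $L$ therefore gives Hadamard's formula
$$s_m=f''(L)^2/D_m(f).\tag{4.9}$$

Next take $\tilde f=f'$. The chain rule gives
$$2Q(f,f')=\ell(L)-\ell(0)+2T\int\rho(f'^2+nf^2).$$
Combining this with (4.8), (4.9) and $D_m=TW_m$, we find
$$(s_m-2)D_m=2TM-\Lambda,\tag{4.10}$$
where
$$M=\int(f'^2-nf^2)+nf_0^2,\qquad\Lambda=\tfrac34(f_0'-nf_0)^2+m^2f_0'^2\ge0 .$$
The variable coefficient $\rho$ has disappeared. We can therefore bound $s_m$ without solving the fourth-order equation.

## 5 Results

### 5.1 Axisymmetric and asymmetric bifurcation with a clamped outer edge

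**Theorem 2.** *For IFOC there is a number $\beta_*\in(2,3)$ with the following properties.*

- *If $1<\beta<\beta_*$, every critical wavenumber is nonzero.*
- *If $\beta=\beta_*$, both $m=0$ and a nonzero wavenumber are critical.*
- *If $\beta>\beta_*$, the critical mode is axisymmetric and unique up to sign.*

Put $\tau=T(\rho-1)$. In terms of $\varphi=f'+f$ for $m=0$, and $y=f'$ for $m=1$,
$$D_0-TW_0=\int\big[\varphi'^2+(1-\tau)\varphi^2\big]-\tfrac12\varphi_0^2,\qquad D_1-TW_1=\int\big[y'^2+(4-\tau)y^2\big]-\tfrac32y_0^2 .\tag{5.1}$$
These are Sturm–Liouville problems with $\varphi(L)=y(L)=0$. Their first eigenvalues are simple and have positive eigenfunctions.

The following bounds are proved in the Appendix.

**Lemma 1.** *For IFOC:*

- *(a) $T_0(b)\le16/d+12/d^2+48/d^3$.*
- *(b) $T_1(4)<7.5\le T_0(4)$.*
- *(c) $T_0(9)<1.76<T_1(9)$.*
- *(d) If $T\le2$ and $Td\le18$, then $T_m(b)>T$ for every $m\ge2$.*

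**Lemma 2.** *Suppose that $T_m(b)=T_0(b)=T$, where $m\ge1$ and $4\le b\le9$. Then $s_m<s_0$ on every branch through this point.*

*Proof.* **Step 1: the mode $m=1$.** Normalise the positive eigenfunctions so that $y'(L)=\varphi'(L)$. Their Wronskian $\varphi y'-\varphi'y$ has derivative $3\varphi y>0$ and vanishes at $L$. Thus $y/\varphi$ decreases to 1, so $y>\varphi$. By (4.9),
$$s_1=\frac{y'(L)^2}{\int\tau y^2}<\frac{\varphi'(L)^2}{\int\tau\varphi^2}=s_0 .$$

For the rest of the proof let $m\ge2$. Parts (a) and (d) of Lemma 1 give $2<T\le76/9$. If $b\ge5$, part (a) gives $T\le11/2$.

**Step 2: an upper bound for $s_m$.** We claim that
$$s_m\le2+\sigma T,\qquad\sigma=\begin{cases}0.28,&4\le b\le5,\\0.24,&5\le b\le9.\end{cases}\tag{5.2}$$
By (4.10), it suffices to show that $\sigma D_m-2M+\Lambda/\bar T\ge0$ for some $\bar T\ge T$.

For $m\ge3$ we have $n\ge8$. Use (4.3) and (4.6), with $a=2\sqrt n$ and $c=n+3$. This gives $D_m-10M+\frac7{12}\Lambda\ge\langle c_1,c_2,c_3\rangle$, where
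$$c_1=2\sqrt n-\tfrac32+\tfrac7{12}\big(n+\tfrac74\big)>9,\qquad c_2=\tfrac{17}8n+6<3n,$$
$$c_3=2\sqrt n\,(n+3)-\tfrac{17}2n+\tfrac7{16}n^2\ge\tfrac7{16}n^2-2.9n+16.8>0.3n^2 .$$
The form is nonnegative. Since $T<60/7$, we obtain $s_m\le2+T/5$.

For $m=2$, use (4.6) with $a=13/4$ and $c=7$. This gives
$$0.15D_2-2M\ge\langle0.2625,\ 2.55,\ -1.9125\rangle .$$
We also have $\Lambda=\langle4.75,-4.5,6.75\rangle$ and, by (4.7),
$$D_2\ge\langle4\zeta-1.5,\ 12\zeta^2-3,\ 12\zeta^3+4.5\rangle .$$
Adding $(\sigma-0.15)D_2+\Lambda/\bar T$ to the first inequality gives the following lower bounds, with coefficients rounded to four decimals.

| Range | $\sigma$ | $\bar T$ | $\zeta$ | Lower bound | $4c_1c_3-c_2^2$ |
|---|---|---|---|---|---|
| $4\le b\le5$ | 0.28 | 76/9 | 3/2 | $\langle1.4100,\ 5.1371,\ 4.7368\rangle$ | $>0.3$ |
| $5\le b\le9$ | 0.24 | 11/2 | 5/4 | $\langle1.4411,\ 3.1493,\ 1.8291\rangle$ | $>0.6$ |

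This proves (5.2).

**Step 3: a lower bound for $s_0$.** We have $\varphi''+V\varphi=0$ with $V=\tau-1$, and $\varphi_0'=-\varphi_0/2$. For any smooth $\chi$,
$$\big[\chi(\varphi'^2+V\varphi^2)-\chi'\varphi\varphi'+\tfrac12\chi''\varphi^2\big]'=\big(\chi V'+2\chi'V+\tfrac12\chi'''\big)\varphi^2 .$$
The bracket vanishes at $\xi=0$ if $3\chi=2\chi'+2\chi''$ there. With $r=e^\xi$, both $\chi=\rho+2-3/\rho$ and $\chi=r+\frac13$ satisfy this condition. They give
$$\frac{(b-1)(b+3)}{b}\,\varphi'(L)^2=6\int\Big(\rho+1+\frac2\rho\Big)\tau\varphi^2,$$
$$\big(\beta+\tfrac13\big)\varphi'(L)^2=\int\Big[4r+\frac23+\frac{(2-\frac3{2T})r+\frac23}{r^2-1}\Big]\tau\varphi^2 .$$
In the first identity, the factor multiplying $\tau\varphi^2$ is at least $6(1+2\sqrt2)>22.97$. Since $T>2$, the factor in the second is at least
$$4r+\frac23+\frac{23}{24(r-1)}\ge\frac{14}3+2\sqrt{\frac{23}6}>8.58 .$$
By (4.9),
$$s_0\ge\frac{22.97(d+1)}{d(d+4)},\qquad s_0\ge\frac{8.58}{\beta+1/3}.\tag{5.3}$$

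**Step 4: comparison.** By (5.2), (5.3) and Lemma 1(a), it remains to check that
$$\frac{22.97(d+1)}{d+4}-2d>0.28\Big(16+\frac{12}d+\frac{48}{d^2}\Big)\qquad(3\le d\le4),$$
$$\frac{8.58\,d}{\beta+1/3}-2d>0.24\Big(16+\frac{12}d+\frac{48}{d^2}\Big)\qquad(4\le d\le8).$$
The right sides are convex in $d$, and the left sides are concave. For the second line, note that $d/(\beta+\frac13)=\beta-\frac13-\frac89(\beta+\frac13)^{-1}$ is increasing and concave in $\beta=\sqrt{d+1}$.

Only the endpoints therefore need checking. In the first line they give $7.12>7.10$ and $6.35>6.16$. In the second they give $5.35>5.28$ and $4.59>4.38$. ∎

*Proof of Theorem 2.* By Lemma 2, at each zero in $[4,9]$ the function $T_m-T_0$ changes from negative to positive as $b$ increases. It therefore has at most one zero there.

Step 1 is valid for every $b>1$. Together with Lemma 1(b) and (c), it shows that $T_1-T_0$ has exactly one zero, which lies in $(4,9)$. In particular $T_1<T_0$ for $b\le4$, and $T_1>T_0$ for $b\ge9$.

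For $b\ge9$ we have $T_0<1.76$. We also have $T_0d\le18$: this is immediate for $b\le10$, and follows from Lemma 1(a) for $b\ge10$. Lemma 1(d) then gives $T_m>T_0$ for all $m\ge2$ and $b\ge9$.

Since $T_m\to\infty$, only finitely many of the functions $T_m-T_0$, $m\ge1$, vanish in $[4,9]$. Let $\beta_*^2\in(4,9)$ be the largest of their zeros. Above it, all these functions are positive. Below it, the function vanishing there is negative down to $b=4$, and $T_1-T_0$ is negative for $b\le4$. ∎

### 5.2 Influence of the boundary condition

**Theorem 3.** *For ICOF every critical wavenumber is at least 2, and it equals 2 for all sufficiently large $\beta$. For every $\beta>1$,*
$$g_c^{\rm IFOC}<g_c^{\rm ICOF}.$$

*Proof.* For ICOF we have $\rho\le1$. Hence $W_0\le0$ and $W_1\le0$ by (4.2), which excludes $m=0$ and $m=1$.

For $m\ge3$ we have $W_m\le2n\int f^2$. Minimising (4.5) pointwise in $f'$ gives
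$$T_m\ge\frac{3n(n+1)}{8(n+7/4)}\ge\frac{36}{13}.$$
On the half-line, $f=e^{-\xi}$ has $D_2=4$ and $W_2=2$. Cutting it off shows that $\lim_{\beta\to\infty}T_2\le2$. Thus $m=2$ is selected for large $\beta$.

To compare the constraints, let $f$ be a critical ICOF mode, and let superscripts $\pm$ denote $\varepsilon=\pm1$. By (4.2), $W_m^+(f)>W_m^-(f)>0$. By (4.4), it suffices to prove that $(b+3)D_m^+\le(3b+1)D_m^-$. Formula (4.3) gives
$$(3b+1)D_m^--(b+3)D_m^+=2d\,F,\qquad F=K_m+\langle3\zeta,\ n,\ -3\zeta n\rangle .$$
We show that $F\ge0$. Put $z=\zeta^2>1$.

*Case 1: $36z\le7n+16$.* Inequality (4.6), with $a=2m$ and $c=n$, gives
$$F\ge\langle2m+3\zeta,\ 3n,\ n(2m-3\zeta)\rangle .$$
Here $4c_1c_3-c_2^2=n(7n+16-36z)\ge0$.

*Case 2: $36z>7n+16$.* Put $j=n-3$ and $\omega=\sqrt{2j+12}$. Then
$$K_m-K_2=j\int\big[2f'^2+(j+6)f^2\big]\ge j\omega f_0^2 .$$
With (4.7), this gives
$$F\ge\langle7\zeta,\ 12z-3+j,\ 12\zeta^3-9\zeta+j(\omega-3\zeta)\rangle .$$
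For this form,
$$4c_1c_3-c_2^2=192z^2-180z-9-j(108z+j-6-28\zeta\omega).$$
This is positive if $j=0$.

Otherwise $j\ge5$. The case assumption then gives $z>2$, $j<6z$ and $\omega^2\le11z$. Write $\omega=\vartheta\zeta$, so that $j=\vartheta^2z/2-6$. Since $\vartheta^2(57-14\vartheta)\le19^3/49<140$, we obtain
$$4c_1c_3-c_2^2\ge z^2\big[192-\vartheta^2(57-14\vartheta)\big]+z(504-168\vartheta)-9\ge52z^2-54z-9>0 .\qquad∎$$

### 5.3 Symmetry of the buckled plate

The classification also holds for the nonlinear plate energy.

**Corollary.** *Let $g-g_c>0$ be sufficiently small. For IFOC with $\beta>\beta_*$, every minimiser of (3.1) is exactly axisymmetric. For IFOC with $\beta<\beta_*$, and for ICOF with any $\beta$, no minimiser is axisymmetric.*

*Proof.* The second assertion follows from Theorems 1–3, because $w_*$ has no $m=0$ component.

For the first, let $\delta$ be the difference between $w_g$ and any rotated copy of it. It has no $m=0$ component, and $\min_{m\ge1}T_m>T_0$. Thus $\mathcal D(\delta)-g\mathcal W(\delta)\ge c\|\delta\|_{H^2}^2$ for $g$ near $g_c$, with $c>0$.

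Subtracting the two Euler–Lagrange equations and testing with $\delta$ bounds the left side by $C\|w_g\|_{H^2}^2\|\delta\|_{H^2}^2$. Since $w_g\to0$, it follows that $\delta=0$. ∎

### 5.4 Comparison with published computations

Theorems 2 and 3 agree with the preference for asymmetric modes, and with the ordering of the two constraints, reported by Mehta et al. (2022).

There is a quantitative difference for IFOC at $\beta=2$. They tabulate $\lambda_{cr}=1.0007$ at $h=0.03$ and $\lambda_{cr}=1.0019$ at $h=0.05$. Both values correspond to $(\lambda_{cr}-1)/h^2\approx0.8$. Lemma 1 and monotonicity give $1.76<\min_mT_m(4)<7.5$, so (4.4) yields
$$2.7<g_c<11.7 .$$
Those entries therefore do not follow the three-dimensional thin-plate law. A possible cause is their free-edge condition, which sets the second and third radial derivatives of the deflection to zero. The natural conditions of (4.1) also contain hoop curvature and twist.

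## 6 Conclusion

We have determined the symmetry of the first buckling mode of a thin growing annulus for all radius ratios. A clamped inner edge always produces wrinkles. A clamped outer edge gives earlier buckling, with a single change from asymmetric to axisymmetric modes at $\beta_*\in(2,3)$. In both cases the deflection initially grows as $(g-g_c)^{1/2}$.

The analysis proves that $\beta_*$ is unique and encloses it, but does not give its precise value. It also does not cover thick rings or growth far above the threshold.

## Appendix: Proof of Lemma 1

Throughout, $r=e^\xi$ and $\rho=r^2$.

### A.1 Upper bounds

We insert trial functions in (5.1).

The function $\varphi=r(b-\rho)$ gives $D_0=\frac23d^3+\frac12d^2+2d$ and $W_0=d^4/24$. This proves (a).

For $b=4$, the function $y=(4-\rho)(5+\rho^{-2})$ gives
$$T_1(4)\le\frac{1600\ln2-760.03125}{386.4609375-490\ln2}<7.46 .$$

For $b=9$, the function $\varphi=9-\rho$ gives
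$$T_0(9)\le\frac{81\ln3-4}{412/3-81\ln3}<1.76 .$$

### A.2 A positivity test

We use Jacobi's classical completion of the square. Let $H(y)=\int(y'^2-Vy^2)-\gamma y_0^2$, with $y(L)=0$. Suppose that $v(0)=\gamma$ and $v'\ge v^2+V$ on $[0,\xi_1]$, with upward jumps allowed. Then
$$H(y)\ge\int_0^{\xi_1}(y'+vy)^2+\int_{\xi_1}^L(y'^2-Vy^2)-v(\xi_1)y(\xi_1)^2 .\tag{A.1}$$
On $[\xi_1,L]$ we have $y(\xi)^2\le(L-\xi)\int_{\xi_1}^Ly'^2$. Hence $H$ is positive definite if
$$v(\xi_1)_+(L-\xi_1)+\int_{\xi_1}^L(L-\xi)V_+\,d\xi<1 .\tag{A.2}$$
We will also use, for $a\ge1$,
$$\Phi(a)=\int_0^\infty s\,(ae^{-2s}-1)_+\,ds=\tfrac14\big(a-1-\ln a-\tfrac12\ln^2a\big).$$

### A.3 The lower bound in (b)

Take $T=7.5$ and $\varphi=r^{-1/2}y$. The first form in (5.1) becomes
$$\int_1^2(y_r^2-Vy^2)\,dr,\qquad V=7.5-8.25/r^2 .$$
We apply (A.1) in the variable $r$, with $\gamma=0$. For $t=r-1\in[0,0.6]$, set
$$v=\frac{t(7.5t-0.75)}{1+t}+5t^5+\frac t{1000},\qquad\text{so that}\quad v_r-V=25t^4+0.001 .$$
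Clearly $v\ge-0.02$. Also $v\le5t^2$ follows from
$$8t^4\le5t^2-2.5t+0.748 .$$
This inequality holds at $t=0.6$. Its right side divided by $t^4$ is decreasing, so it holds throughout. Thus $v_r\ge v^2+V$, and $v\le1.8$ at $r=1.6$.

On $[1.6,2)$, let $\omega^2=315/64$, which is the mean of $V$ there. Set
$$v=\omega\cot\big(\omega(2-r)\big)+\int_{1.6}^r(V-\omega^2).$$
The first term is at least $\omega\cot(0.4\omega)>1.806$, so the jump at $r=1.6$ is upward. The second term lies in $[-0.3,0]$. Hence
$$v_r-V=\omega^2\cot^2\big(\omega(2-r)\big)\ge v^2 .$$
Finally $vy^2\to0$ as $r\to2$, because $y\in H^1$ vanishes there. The form is nonnegative by (A.1), so $T_0(4)\ge7.5$.

### A.4 The lower bound in (c)

Here $T=1.76$, $V=\tau-4$ and $\gamma=3/2$. Define $\xi_1$ by $\tau=3$, and put
$$v=0.9+0.6t^2,\qquad t=1-\tau/3 .$$
Since $\tau'=2(\tau+T)$,
$$v'-v^2-V=0.19-0.808t+1.32t^2-0.36t^4\ge0.19-0.808t+0.96t^2>0 .$$
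The left side of (A.2) equals
$$0.45\ln(15.84/4.76)+5.76\,\Phi(2.75)<0.55+0.33<1 .$$
Thus $T_1(9)>1.76$.

### A.5 Proof of (d)

Let $p=m+1\ge3$ and $k=m-1$. Put
$$y=f'-kf,\qquad\alpha=f'+pf,\qquad U=y'+py=\alpha'-k\alpha .$$
Integration by parts in (4.2) and (4.3) gives
$$D_m=\int U^2+\frac p4y_0^2-\frac k4\alpha_0^2,\qquad W_m=\frac12\int(\rho-1)(py^2-k\alpha^2).$$
Since $\alpha_0=-\int e^{-k\xi}U$, the Cauchy–Schwarz inequality gives $k\alpha_0^2\le\frac12\int U^2$. Therefore
$$D_m-TW_m\ge\tfrac78H(y),\qquad\text{with}\quad V=\tfrac47p\tau-p^2,\quad\gamma=\tfrac57p .$$
It suffices to show that $H$ is positive definite, since $y=0$ implies $f=0$.

Define $\xi_1$ by $\tau=7p/4$, or set $\xi_1=L$ if this value is not reached. Take
$$v=\tfrac57p\,t^2,\qquad t=(1-\tau/4)_+ .$$
For $\tau\le4$, the bounds $p\ge3$ and $T\le2$ give
$$\frac7p(v'-v^2-V)=p\Big(7-\frac{25}7t^4\Big)-16-(4+5T)t+20t^2\ge5-14t+20t^2-\frac{75}7t^3 .$$
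The last cubic is decreasing and equals $2/7$ at $t=1$. For $4\le\tau\le7p/4$ we have $v=0$ and $V\le0$. Thus $v'\ge v^2+V$ on $[0,\xi_1]$.

If $\xi_1=L$, we are done. Otherwise $v(\xi_1)=0$, and the assumption $Td\le18$ gives $\tau\le18e^{-2(L-\xi)}$. The left side of (A.2) is then at most
$$p^2\Phi(a)=\Big(\frac{72}7\Big)^2\frac{\Phi(a)}{a^2},\qquad a=\frac{72}{7p}\in\Big(1,\frac{24}7\Big].$$
Each term of the series
$$\frac{4\Phi(a)}{a^2}=\sum_{i\ge3}\frac{(\ln a)^i}{i!\,a^2}$$
increases while $\ln a\le3/2$. The worst case is therefore $p=3$, where $9\Phi(24/7)<0.99$. This verifies (A.2) and completes the proof of Lemma 1. ∎
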